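\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\tn}[1]{\lVert #1\rVert_{*}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the free elastic flow in space and the Willmore flow of tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the plane, every multiply-covered circle is a stable expanding solution of the free elastic flow. We determine what becomes of this in higher dimensions. For closed curves in $\R^n$, $n\ge3$, the $\omega$-fold circle is stable exactly when $\omega\le3$. A generic curve converges neither to a higher circle, nor to a lemniscate, nor to a jellyfish of high order. The planar flow is also the translation-invariant case of the Willmore flow in $\R^3$. For that flow we prove that every $\omega$-fold round cylinder is stable under all perturbations of small Lipschitz norm, with no assumption of decay, periodicity along the axis or bounded curvature. The rates of convergence are sharp. We also construct knotted expanders, and Willmore flows of embedded tori that issue from any prescribed knot.
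\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma:\S^1\to\R^n$ be a smooth closed immersed curve with arclength $s$ and curvature vector $\kappa=\Gamma_{ss}$. Its elastic energy is
\[
\mathcal E(\Gamma)=\int|\kappa|^2\ds .
\]
The \emph{free elastic flow} is the gradient flow of $\mathcal E$ in $L^2(\mathrm ds)$, with no constraint or penalty on length:
\begin{equation}\label{eq:fef}
\partial_t\Gamma=-G(\Gamma),\qquad
G(\Gamma):=2\nabla_s^2\kappa+|\kappa|^2\kappa=2\Gamma_{ssss}+3\big(|\kappa|^2\Gamma_s\big)_s .
\end{equation}
Here $\nabla_s$ is the normal connection. Dziuk, Kuwert and Sch\"atzle \cite{DKS02} showed that \eqref{eq:fef} has a smooth solution for all $t\ge0$, in every dimension. When $n=2$ the cylinders $\Gamma\times\R$ move by the \emph{Willmore flow}, the gradient flow of $\int H^2\,\mathrm d\mu$ for surfaces in $\R^3$:
\begin{equation}\label{eq:willmore}
\partial_tX=\big(2\Delta H+H(H^2-4K)\big)\mathbf n .
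\end{equation}
Our convention is that $H=1$ on the unit cylinder with outward normal $\mathbf n$. Both flows are understood up to tangential motion.

Write $\be(\theta)=(\cos\theta,\sin\theta)$. The unit \emph{$\omega$-circle} is the curve $\be$ on $\R/2\omega\pi\Z$. Under \eqref{eq:fef} it expands with radius $\rho(t)=(1+4t)^{1/4}$. For a general solution we therefore put $\gamma=\Gamma/\rho$ and $\tau=\log\rho$. Since $G$ is homogeneous of degree $-3$ and $\mathrm d\tau/\mathrm dt=\rho^{-4}$, this gives the \emph{rescaled flow}
\begin{equation}\label{eq:rescaled}
(\partial_\tau\gamma)^\perp=-G(\gamma)-\gamma^\perp .
\end{equation}
A stationary solution of \eqref{eq:rescaled} is an \emph{expander}. Its \emph{basin} is the set of smooth closed immersions whose rescaled flow converges smoothly, after reparametrisation, to its image under some element of $O(n)$.

The main question about \eqref{eq:fef} is which shapes occur in the limit, and which of them are stable. Miura and Wheeler \cite{MW25} proved that in the plane every $\omega$-circle attracts the curves on which the derivative of curvature is small. Andrews and Wheeler \cite{AW25} weakened the hypothesis to small $L^2$ oscillation of curvature and found the sharp rate; see also \cite{MW26,N26}. The other closed expanders in the literature are the covers of the lemniscate of Bernoulli \cite{EGMWW15} and the jellyfish of \cite{AW26}. It is conjectured in \cite{AW26} that the stable planar expanders are the circles and lemniscates of all multiplicities, and it is suspected there that jellyfish are unstable.

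All of these results concern plane curves. In space there are two natural guesses. Every $\omega$-circle might remain stable. Or only the embedded circle might be stable, which is what Langer and Singer \cite{LS85} proved for elastic curves of fixed length. Our first theorem shows that both guesses are wrong.

\begin{theorem}\label{thm:space}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] Let $\omega\in\{1,2,3\}$. There is $\varepsilon=\varepsilon(n)>0$ such that the following holds for all smooth $(u_0,z_0):\R/2\omega\pi\Z\to\R\times\R^{n-2}$ with $\|(u_0,z_0)\|_{C^1}\le\varepsilon$. The rescaled flow starting from $((1+u_0)\be,z_0)$ converges to a unit $\omega$-circle centred at the origin. In every $C^m$ norm the error is $O(\e^{-\beta_\omega\tau})$, where
\[
\beta_1=1,\qquad\beta_2=\tfrac38,\qquad\beta_3=\tfrac5{81}.
\]
These exponents are sharp.
\item[(ii)] The following expanders have a basin that is meagre in the $C^\infty$ topology: the $\omega$-circle for each $\omega\ge4$, each cover of the lemniscate of Bernoulli, and each jellyfish of sufficiently high order. For jellyfish this holds when $n=2$ as well.
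\end{enumerate}
\end{theorem}

Thus exactly three of the shapes on the conjectured planar list are stable in space. The threshold comes from the polynomial
\begin{equation}\label{eq:mu}
\mu(x)=(x^2-1)(2x^2-1),
\end{equation}
which gives the decay rate of a perturbation of frequency $x\in\omega^{-1}\Z$ orthogonal to the plane of the circle. It is negative for $1/\sqrt2<x<1$, and $2/3<1/\sqrt2<3/4$. The double and triple circles are stable although, by \cite{LS85}, they are not local minimisers of $\mathcal E$ at fixed length. In particular the normalised energy used in \cite{AW25} cannot serve as a Lyapunov function for them.

The second way to leave the plane is to drop translation invariance in \eqref{eq:willmore}. Here nothing is lost. Put
\begin{equation}\label{eq:lambda}
\lambda(x)=2x^4-5x^2+4,\qquad\lambda_\omega=\min_{x\in\omega^{-1}\Z}\lambda(x)\in\big(\tfrac78,1\big].
\end{equation}

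\begin{theorem}\label{thm:cylinder}
There is a universal constant $\varepsilon>0$ with the following property. Let $\omega\ge1$, and let $u_0(\theta,y)$ be a function on $\R^2$ that is $2\omega\pi$-periodic in $\theta$ and satisfies $\|u_0\|_{W^{1,\infty}}\le\varepsilon$. Then there is a Willmore flow of complete surfaces
\[
X(\theta,y,t)=\rho(t)\,\big((1+u(\theta,y,\tau))\,\be(\theta),\ y\big),\qquad0\le t<\infty,
\]
smooth for $t>0$, with $u(\cdot,0)=u_0$. For every $m$,
\[
\|u(\cdot,\tau)\|_{C^m(\R^2)}\le C_{m,\omega}\,\|u_0\|_{W^{1,\infty}}\,\e^{-\lambda_\omega\tau},\qquad\tau\ge1 .
\]
The exponent $\lambda_\omega$ is sharp.
\end{theorem}

Stability under the Willmore flow is known for spheres \cite{S01,KS01}, the Clifford torus \cite{MN14} and planes \cite{KL12}. Short-time existence for complete surfaces is treated in \cite{LSS20}. We know of no earlier stability theorem for a non-compact solution other than the plane.

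When $u_0$ is independent of $y$, Theorem \ref{thm:cylinder} is a statement about plane curves. Small oscillation of curvature implies $C^1$-closeness to an $\omega$-circle, so it recovers the convergence proved in \cite[Theorem 1]{AW25}, with the same exponent for the position. But the threshold no longer depends on $\omega$, and curvature does not enter the hypothesis at all. For example, every convex curve with isoperimetric ratio close to $1$ becomes round, however large its energy: such a curve lies in a thin annulus, and convexity then makes it a radial graph of small slope.

The stability of the cylinder is strong enough that the flow can be started from radius zero.

\begin{theorem}\label{thm:tubes}
\begin{enumerate}
\item[(i)] For every smooth closed embedded curve $c\subset\R^3$ there is a smooth Willmore flow of embedded tori $\Sigma_t$, $0<t<T$, such that $\Sigma_t$ is a normal graph of height $O(t^{1/2})$ over the tube of radius $(4t)^{1/4}$ about $c$.
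\item[(ii)] If $c$ is the graph of a map $f:\R\to\R^2$ with sufficiently small Lipschitz constant, there is a smooth Willmore flow of properly embedded cylinders $\Sigma_t$, $0<t<\infty$, at Hausdorff distance $O(t^{1/4})$ from $c$. If $c$ consists of two rays from the origin, then $\Sigma_t=t^{1/4}\Sigma_1$.
\end{enumerate}
\end{theorem}

Our last theorem shows where the unstable circles of Theorem \ref{thm:space} can go, and gives limit shapes that are not planar.

\begin{theorem}\label{thm:global}
There is $c_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $d$ is an integer with $1\le d\le c_0\omega$, then in $\R^3$ the $\omega$-circle is a smooth limit of curves in the basin of the $(\omega-2d)$-circle.
\item[(ii)] If $3\le J<\omega$, then in $\R^{2(\omega-J+1)}$ the $\omega$-circle is a smooth limit of curves in the basin of the $J$-circle.
\item[(iii)] If $p,q\ge1$ are coprime and $p\le c_0q$, then there is an embedded expander in $\R^3$ that is a $(p,q)$ torus knot.
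\end{enumerate}
\end{theorem}

Part (iii) is a counterpart of the knotted elasticae of \cite{LS84}. As $q\to\infty$, suitable dilates of these expanders are graphs over the $p$-circle that tend to zero in $C^{0,a}$ for every $a<1$. So the $C^1$ norm in Theorem \ref{thm:space} cannot be replaced by any weaker H\"older norm.

These results do not settle the asymptotic shape of an arbitrary curve. We have not been able to decide whether every convex plane curve becomes round, or whether the three circles are the only stable expanders in space.

The proofs start from the linearised operators, which we compute in Section \ref{sec:linear}. On the lemniscate the unstable mode turns out to be explicit. Section \ref{sec:decay} follows the flow for one unit of the time $\tau$ in scale-critical norms, in the spirit of Koch and Lamm \cite{KL12}. This step is then iterated, as in the renormalisation method of \cite{BKL94}, and rotations are handled as in \cite{PSZ09}. Section \ref{sec:basins} passes from linear instability to meagre basins by a cone condition and backward uniqueness, a scheme familiar for semilinear equations \cite{H81}. The knotted expanders are obtained by bending a stationary helix, just as \cite{AW26} obtains jellyfish by bending the rectangular elastica.

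\section{The linearised flows}\label{sec:linear}

Let $\gamma$ be a closed curve in $\R^2\subset\R^n$, with unit normal $\nu$ and curvature $k$, and suppose that
\begin{equation}\label{eq:sigma}
G(\gamma)+\sigma\gamma^\perp=0,\qquad\sigma>0 .
\end{equation}
Then $\sigma^{1/4}\gamma$ is an expander. The linearisation of $-G-\sigma\gamma^\perp$ at $\gamma$ is $\sigma$ times the linearisation of \eqref{eq:rescaled} at that expander.

\begin{lemma}\label{lem:lin}
The linearisation of $-G-\sigma\gamma^\perp$ at $\gamma$ sends the normal field $\varphi\nu+z$, with $z$ valued in $\R^{n-2}$, to $(\mathcal P\varphi)\nu+\mathcal Vz$, where
\begin{align*}
\mathcal Vz&=-2z_{ssss}-3(k^2z_s)_s+\sigma\big((\gamma\cdot\gamma_s)z_s-z\big),\\
\mathcal P\varphi&=-\mathcal H\varphi+\sigma\big((\gamma\cdot\gamma_s)\varphi_s-\varphi\big),\\
\mathcal H\varphi&=(2\partial_s^2+3k^2)(\varphi_{ss}+k^2\varphi)+2(kk_s\varphi)_s+2kk_{ss}\varphi .
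\end{align*}
On the unit circle, $\mathcal P\e^{ix\theta}=-\lambda(x)\e^{ix\theta}$ and $\mathcal V\e^{ix\theta}=-\mu(x)\e^{ix\theta}$.
\end{lemma}

\begin{proof}
The quantities $\mathrm ds$, $|\kappa|^2$ and $\gamma\cdot\gamma_s$ are even in $z$, so the variation $z$ leaves them unchanged to first order. The last expression in \eqref{eq:fef} and the identity $\gamma^\perp=\gamma-(\gamma\cdot\gamma_s)\gamma_s$ then give $\mathcal V$.

In the plane, $G=(2k_{ss}+k^3)\nu$. Under the variation $\varphi\nu$ we have $\delta k=\varphi_{ss}+k^2\varphi$, $[\delta,\partial_s]=k\varphi\,\partial_s$ and $\delta\nu=-\varphi_s\gamma_s$. Hence $\delta(2k_{ss}+k^3)=\mathcal H\varphi$ and $\delta(\gamma\cdot\nu)=\varphi-(\gamma\cdot\gamma_s)\varphi_s$. On the unit circle $k=\sigma=1$ and $\gamma\cdot\gamma_s=0$.
\end{proof}

\begin{proposition}\label{prop:unstable}
The linearisation of \eqref{eq:rescaled} at each expander in Theorem \ref{thm:space}(ii) has an eigenvalue with positive real part.
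\end{proposition}

\begin{proof}
\emph{Circles.} If $\omega\ge4$, then $x=(\omega-1)/\omega$ satisfies $\frac12<x^2<1$, so $\mu(x)<0$.

\emph{Lemniscates.} Let $r$ be the signed polar radius of the lemniscate $r^2=\cos2\phi$. It is a smooth periodic function of $s$, and
\[
r_s^2=1-r^4,\qquad r_{ss}=-2r^3,\qquad k=3r,\qquad\gamma\cdot\nu=-r^3,\qquad\gamma\cdot\gamma_s=rr_s .
\]
So \eqref{eq:sigma} holds with $\sigma=15$. For $z=r_s$ we find
\[
z_{ssss}=(120r^4-12)z,\qquad(k^2z_s)_s=-90r^4z,\qquad(\gamma\cdot\gamma_s)z_s=-2r^4z .
\]
Therefore
\[
\mathcal Vz=\big(24-240r^4+270r^4-30r^4-15\big)z=9z .
\]
The same eigenfunction lives on every cover.

\emph{Jellyfish.} We use the following facts from the construction in \cite[Section 2]{AW26}. A jellyfish satisfies \eqref{eq:sigma} and is assembled from a fundamental arc by reflections, so $k$ and $\gamma\cdot\gamma_s$ are periodic with period twice the length of that arc. Scale so that $k=1$ at the start of the arc. As the order tends to infinity, $\sigma$ and $\sigma|\gamma|$ tend to zero. Moreover $k$ and its period converge smoothly to a non-zero periodic solution $k_0$ of $2k_{ss}+k^3=0$ and its period.

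Restrict $\mathcal P$ to functions with the period of $k$, and rescale $s$ to fix this period. The coefficients of $\mathcal P$ converge to those of $-\mathcal H_0$, where $\mathcal H_0$ is $\mathcal H$ with $k=k_0$. Expanding shows that $\mathcal H_0$ is $2\partial_s^4+5\partial_sk_0^2\partial_s$ plus a multiplication operator, so it is self-adjoint. Also
\[
\mathcal H_0k_0=\tfrac53(k_0^3)_{ss}+\tfrac12k_0^5,\qquad
\int k_0\,\mathcal H_0k_0\ds=-\frac13\int k_0^6\ds<0 .
\]
Thus $-\mathcal H_0$ has an isolated positive eigenvalue. The resolvents converge in norm, so $\mathcal P$ has an eigenvalue close to it when the order is large.
\end{proof}

\begin{lemma}\label{lem:linW}
For the surfaces $\big(\e^\tau(1+U(\theta,y,\tau))\be(\theta),\,y\big)$, the linearisation of \eqref{eq:willmore} at $U=0$ is $U_\tau=-\Lambda(-i\partial_\theta,-i\e^\tau\partial_y)U$, where
\begin{equation}\label{eq:Lambda}
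\Lambda(x,\xi)=\tfrac78+2\big(x^2+\xi^2-\tfrac54\big)^2+4\xi^2=\lambda(x)+(4x^2-1)\xi^2+2\xi^4 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling it suffices to consider $\tau=0$. On the unit cylinder $H=1$ and $K=0$, and the outward variation $U$ gives $\delta H=-(\Delta+1)U$ and $\delta K=-U_{yy}$. The linearised equation is
\[
U_\tau+U=(2\Delta+3)\,\delta H-4\,\delta K=-(2\Delta+3)(\Delta+1)U+4U_{yy},
\]
and its symbol is \eqref{eq:Lambda}.
\end{proof}

\section{Smoothing and decay in the Lipschitz norm}\label{sec:decay}

From now on $\|\cdot\|$ is the $W^{1,\infty}$ norm, and $\partial$ denotes spatial derivatives. Call an expression \emph{admissible} if it is a finite sum of terms
\[
a(\tau,\theta,y,U,\partial U)\,\partial^{i_1}U\cdots\partial^{i_l}U,\qquad
l\ge0,\quad i_1,\dots,i_l\ge2,\quad(i_1-1)+\dots+(i_l-1)\le3,
\]
whose coefficients $a$ are bounded with all their derivatives for $(U,\partial U)$ near zero. The second fundamental form and the Christoffel symbols of a graph are affine in $\partial^2U$, with coefficients depending on $(U,\partial U)$. Hence the speeds in \eqref{eq:fef} and \eqref{eq:willmore} are admissible. We study
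\begin{equation}\label{eq:step}
U_\tau=-\Lambda(-i\partial_\theta,-i\e^\tau\partial_y)U+N_0(U)+N_1(U),\qquad0<\tau\le2 .
\end{equation}
With $N_1=0$ this is the Willmore flow of the surfaces in Lemma \ref{lem:linW}. That defines $N_0$, which is admissible and vanishes to second order at $U=0$. The term $N_1$ is an admissible error, measured by two parameters $\eta_0\le\eta$: for every $m$, its coefficients are $O(\eta)$ in $C^m$, and $N_1(0)$ is $O(\eta_0)$ in $C^m$.

We also allow the \emph{curve version} of \eqref{eq:step}. There $U=(u,z)$ depends only on $\theta$ and $\tau$, the symbol $\Lambda$ is replaced by $\operatorname{diag}(\lambda,\mu,\dots,\mu)$, and $N_1=0$ gives the flow \eqref{eq:rescaled} of the curves $((1+u)\be,z)$.

Put $|F|_\tau=\|F\|_\infty+\tau^{1/8}[F]_{C^{0,1/2}}$, and
\[
\|U\|_{\mathcal X}=\sup_\tau\big(\|U(\tau)\|+\tau^{7/8}\|U(\tau)\|_{C^{4,1/2}}\big),\qquad
\|F\|_{\mathcal Y}=\sup_\tau\tau^{3/4}|F(\tau)|_\tau .
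\]
If $U$ solves \eqref{eq:step} with initial value $v$, we set $\Phi(v)(\theta,y)=U(\theta,\e y,1)$. The dilation in $y$ restores the radius to $1$. When $N_0+N_1$ is replaced by the fixed function $N_1(0)$, the corresponding map is affine, and we write it as $v\mapsto Sv+g$.

\begin{lemma}\label{lem:step}
There are $\delta_0,\delta_1>0$ such that, if $\|v\|+\eta\le\delta_1$, either version of \eqref{eq:step} has a solution $U$ with initial value $v$ that is smooth for $\tau>0$ and has the following properties.
\begin{enumerate}
\item[(a)] $\|U\|_{\mathcal X}\le C(\|v\|+\eta_0)\le\delta_0/2$, and $\|U(\tau)\|_{C^m}\le C_m(\|v\|+\eta_0)$ for $1\le\tau\le2$.
\item[(b)] Any solution on an interval $[0,\tau_1]\subset[0,2]$ with initial value $v$ and $\mathcal X$-norm at most $\delta_0$ agrees with $U$.
\item[(c)] For two such initial values $v$ and $\tilde v$,
\begin{align}
\|\Phi(v)-Sv-g\|&\le C(\|v\|+\eta)(\|v\|+\eta_0),\label{eq:quad}\\
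\|\Phi(v)-\Phi(\tilde v)-S(v-\tilde v)\|&\le C(\|v\|+\|\tilde v\|+\eta)\,\|v-\tilde v\| .\label{eq:lip}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
By interpolation, $U$ and the quantities $\tau^{(i-1)/4}\partial^iU$, $1\le i\le4$, have $|\cdot|_\tau$-norm at most $C\|U\|_{\mathcal X}$. Let $N=N_0+N_1$. Admissibility means that $\tau^{3/4}N(U)$ is a smooth function of these quantities, with derivatives bounded uniformly in $\tau$. The norm $|\cdot|_\tau$ is submultiplicative and $N_0$ vanishes to second order. So, on a small ball in $\mathcal X$,
\begin{equation}\label{eq:N}
\|N(U)-N(\tilde U)\|_{\mathcal Y}\le C\big(\|U\|_{\mathcal X}+\|\tilde U\|_{\mathcal X}+\eta\big)\|U-\tilde U\|_{\mathcal X},\qquad\|N(0)\|_{\mathcal Y}\le C\eta_0 .
\end{equation}
By Lemma \ref{lem:duhamel}, the map
\[
U\mapsto P(\tau,0)v+\int_0^\tau P(\tau,\tau')N(U(\tau'))\,\mathrm d\tau'
\]
is then a $\frac12$-contraction of the ball $\|U\|_{\mathcal X}\le\delta_0$, provided $\delta_0$ and then $\delta_1$ are small. The same is true on each shorter time interval. This gives existence, (b), the first bound in (a), and $\|U-\tilde U\|_{\mathcal X}\le C\|v-\tilde v\|$. Inserting these bounds in \eqref{eq:N} gives (c).

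For $\tau>0$ the equation is quasilinear and uniformly parabolic, with H\"older continuous coefficients. Interior Schauder estimates give smoothness and the second bound in (a).
\end{proof}

Part (b) will be used in three ways. First, $U$ inherits every symmetry of $v$ and of the equation. Second, by (a) the solution restarted at $\tau=1$ agrees with $U$ on the overlap, so small iterates of $\Phi$ fit together into a smooth flow. Third, for a smooth closed curve, $U$ describes the solution of \cite{DKS02}. Indeed, the $\mathcal X$-norm of that solution on $[0,\tau_1]$ is continuous in $\tau_1$ and starts at $\|v\|$, so by (a) and (b) it never reaches $\delta_0$.

\begin{lemma}\label{lem:decay}
In the surface version, $\|S^jv\|\le Cj^2\e^{-7j/8}\|v\|$ for $j\ge1$, with $C$ universal. If $v$ is $2\omega\pi$-periodic in $\theta$, then $\|S^jv\|\le C_\omega\e^{-\lambda_\omega j}\|v\|$.
\end{lemma}

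\begin{proof}
Following a single Fourier mode shows that $S^jv$ is the convolution of $v(\theta,\e^jy)$ with the kernel $K_j$ given by
\[
\widehat K_j(x,\xi)=\exp\Big(-\int_0^j\Lambda(x,\e^{-r}\xi)\,\mathrm dr\Big).
\]
Hence $\|S^jv\|\le C\|K_j\|_{W^{1,1}}\|v\|_\infty$. The first form of \eqref{eq:Lambda} gives $\widehat K_j\le C\e^{-7j/8}\e^{-c(x^4+\xi^4)}$. The exponent in $\widehat K_j$ is a polynomial with coefficients $O(j)$. So $\widehat K_j$, $x\widehat K_j$ and $\xi\widehat K_j$ have $H^2(\R^2)$ norm at most $Cj^2\e^{-7j/8}$. Since $\|K\|_{L^1}\le C\|\widehat K\|_{H^2}$, the first claim follows.

For periodic $v$, expand in a Fourier series in $\theta$, with frequencies $x\in\omega^{-1}\Z$. The second form of \eqref{eq:Lambda} gives
\[
\widehat K_j(x,\xi)=\e^{-j\lambda(x)}\exp\Big(-\frac{1-\e^{-2j}}2(4x^2-1)\xi^2-\frac{1-\e^{-4j}}2\,\xi^4\Big).
\]
The second factor is the Fourier transform of a function of $y$ whose $W^{1,1}$ norm is bounded by a polynomial in $x$, uniformly in $j\ge1$. Summing over $x$ proves the second claim.
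\end{proof}

\begin{corollary}\label{cor:contract}
In the surface version there are a norm $\tn{\cdot}$ equivalent to $\|\cdot\|$ and constants $\delta_*,\eta_*>0$ such that, if $\eta\le\eta_*$, then $\Phi$ maps the ball $\tn v\le\delta_*$ into itself and satisfies there
\[
\tn{\Phi(v)-\Phi(\tilde v)}\le\tfrac12\tn{v-\tilde v},\qquad\tn{\Phi(0)}\le C\eta_0 .
\]
\end{corollary}

\begin{proof}
Put $\tn v=\sup_{j\ge0}\e^{3j/4}\|S^jv\|$. By Lemma \ref{lem:decay} this is an equivalent norm, and $\tn{Sv}\le\e^{-3/4}\tn v$. Since $\e^{-3/4}<\frac12$, the claims follow from \eqref{eq:lip} and Lemma \ref{lem:step}(a).
\end{proof}

\section{Unstable expanders and their basins}\label{sec:basins}

A solution that leaves the neighbourhood of an unstable expander might return to it later. To show that this is exceptional, we need to know that the linearised flow loses no directions.

\begin{lemma}\label{lem:dense}
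Let $\Gamma$ solve \eqref{eq:fef} and let $t_1>0$. For a smooth normal field $\varphi_0$ along $\Gamma(\cdot,0)$, let $\Gamma^h$ be the solution with initial curve $\Gamma(\cdot,0)+h\varphi_0$, and let $\varphi=(\partial_h\Gamma^h)^\perp|_{h=0}$. As $\varphi_0$ varies, the fields $\varphi(\cdot,t_1)$ are dense in the space of $L^2$ normal fields.
\end{lemma}

\begin{proof}
Under a normal variation $\varphi$ we have $\nabla_h\kappa=\nabla_s^2\varphi+(\kappa\cdot\varphi)\kappa$, and the commutator $[\nabla_h,\nabla_s]$ involves only $\varphi$ and $\nabla_s\varphi$ \cite[Lemma 2.1]{DKS02}. Hence $\varphi$ solves an equation
\begin{equation}\label{eq:linflow}
\nabla_t\varphi=-A\varphi+B\varphi,\qquad A=2\nabla_s^4+1,
\end{equation}
where $B$ has smooth coefficients and order at most two.

Suppose that $\psi_1\ne0$ is orthogonal to every $\varphi(\cdot,t_1)$. Solve the adjoint equation backwards from $\psi_1$. The pairing of its solution with $\varphi$ is constant in time, so that solution vanishes at $t=0$. After reversing time, we have a solution $\psi$ of an equation of the form \eqref{eq:linflow} that is non-zero initially and vanishes later.

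We exclude this by the Dirichlet quotient argument of \cite{BT73}. While $\psi\ne0$, let $I=\|\psi\|_{L^2}^2$ and $Q=\langle A\psi,\psi\rangle/I\ge1$. Both $\|B\psi\|_{L^2}^2$ and the terms produced by the time dependence of $\mathrm ds$ and $\nabla_s$ are $O(QI)$. Therefore
\[
IQ'\le-2\|(A-Q)\psi\|_{L^2}^2+2\langle B\psi,(A-Q)\psi\rangle+CQI\le CQI,\qquad I'\ge-CQI .
\]
So $Q$ stays bounded, and $I$ cannot reach zero in finite time.
\end{proof}

\begin{proposition}\label{prop:meagre}
Let $\gamma_*$ be a closed expander in $\R^n$, and suppose that the linearisation $\mathcal L$ of \eqref{eq:rescaled} at $\gamma_*$ has an eigenvalue with positive real part. Then the basin of $\gamma_*$ is meagre.
\end{proposition}

\begin{proof}
The operator $\e^{\mathcal L}$ is compact on the space of $L^2$ normal fields. Split this space as $E_+\oplus E_-$, where $E_+\ne0$ corresponds to the eigenvalues of $\mathcal L$ with positive real part. There are constants $a>b>1$ and an equivalent norm $|v|=\max\{|v_+|,|v_-|\}$ such that $|\e^{\mathcal L}v_+|\ge a|v_+|$ and $|\e^{\mathcal L}v_-|\le b|v_-|$.

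\emph{A cone condition.} Let $w$ and $\tilde w$ be solutions of \eqref{eq:rescaled}, written as normal graphs over $\gamma_*$, with $C^6$ norm at most $\delta$ for all $\tau\ge M$. Their difference satisfies $v_\tau=\mathcal Lv+Bv$, where $B$ has order four and coefficients that are $O(\delta)$ in $C^2$. Thus $\|Bv\|_{H^{-2}}\le C\delta\|v\|_{H^2}$. The energy estimate for $\mathcal L$, applied first to $v$ and then to $v-\e^{(\cdot-\tau)\mathcal L}v(\tau)$, gives
\[
|v(\tau+1)-\e^{\mathcal L}v(\tau)|\le C\delta\,|v(\tau)| .
\]
Fix $\delta$ so that $a-C\delta>b+C\delta$. If $|v_+|>|v_-|$ at time $M$, then this inequality persists at the times $M+j$, and $|v_+|$ grows at least like $(a-C\delta)^j$. But $v$ is bounded. Hence
\begin{equation}\label{eq:cone}
|v_+(M)|\le|v_-(M)| .
\end{equation}

\emph{A category argument.} Measure the distance between closed curves by the least $C^7$ distance between their constant-speed parametrisations. Choose $\delta'>0$ so small that any continuous family of curves within distance $\delta'$ of $\gamma_*$ is a continuous family of normal graphs with $C^6$ norm at most $\delta$. For $O\in O(n)$ and an integer $M\ge1$, let $\mathcal A_{O,M}$ be the set of initial curves whose rescaled flow is within distance $\delta'$ of $O\gamma_*$ for all $\tau\ge M$. This set is closed, by continuous dependence on the initial curve. Countably many of these sets cover the basin. So it suffices to show that $\mathcal A_{O,M}$ has empty interior, and we may take $O$ to be the identity.

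Suppose $\Gamma_0$ is an interior point. For any smooth normal field $\varphi_0$ and small $h$, the rescaled flow from $\Gamma_0+h\varphi_0$ is a graph $w^h$ as above. Applying \eqref{eq:cone} to $w^h-w^0$ shows that $\partial_hw^h(M)|_{h=0}$ lies in the closed cone $\{|v_+|\le|v_-|\}$, which is not the whole space. On the other hand, this derivative is the image of the field $\varphi$ of Lemma \ref{lem:dense} under a fixed isomorphism of normal bundles. As $\varphi_0$ varies it therefore ranges over a dense set. This is a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:cylinder}]
By scale invariance, for each $j$ the function $U(\theta,y,\tau)=u(\theta,\e^{-\tau}y,j+\tau)$ must solve \eqref{eq:step} with $N_1=0$. So we define $u_j=u(\cdot,j)$ by $u_{j+1}=\Phi(u_j)$. If $\varepsilon$ is small, Corollary \ref{cor:contract} gives $\|u_j\|\le C2^{-j}\|u_0\|$, and Lemma \ref{lem:step} gives a flow for all time. No constant so far depends on $\omega$.

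By \eqref{eq:quad}, $R_j=u_{j+1}-Su_j$ satisfies $\|R_j\|\le C4^{-j}\|u_0\|^2$. Since $\e^{\lambda_\omega}\le\e<4$, Lemma \ref{lem:decay} gives
\[
\|u_j-S^ju_0\|=\Big\|\sum_{i<j}S^{j-1-i}R_i\Big\|\le C_\omega\e^{-\lambda_\omega j}\|u_0\|^2 .
\]
Together with Lemma \ref{lem:decay} and Lemma \ref{lem:step}(a), this proves the decay estimate. Now take $u_0=h\cos x\theta$, where $x\in\omega^{-1}\Z$ and $\lambda(x)=\lambda_\omega$. Then $S^ju_0=\e^{-\lambda_\omega j}u_0$, which dominates the remainder when $h$ is small. So the exponent is sharp.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Part (ii) follows from Propositions \ref{prop:unstable} and \ref{prop:meagre}.

For (i) we use the curve version of \eqref{eq:step} with $N_1=0$, and write $w_j$ for the graph function $(u,z)$ at time $\tau=j$. The kernel of the linearisation consists of the fields $(0,A\be)$, with $A:\R^2\to\R^{n-2}$ linear. Let $\Pi$ be the $L^2$ projection onto this kernel. For $\omega=1,2,3$, the least of the remaining decay rates in \eqref{eq:mu} and \eqref{eq:lambda} is
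\[
\lambda(1)=\mu(0)=1,\qquad\mu(\tfrac12)=\tfrac38,\qquad\mu(\tfrac23)=\tfrac5{81},
\]
respectively. Writing $\beta=\beta_\omega$, we get $\|S^j(1-\Pi)\|\le C\e^{-\beta j}$ from Fourier series. So $\tn v=\sup_j\e^{\beta j}\|S^jv\|$ is an equivalent norm on $\ker\Pi$, in which $S$ has norm at most $\e^{-\beta}$.

The unit $\omega$-circle in the plane $\{(x,Ax)\}$ is stationary, and its graph function is $(0,A\be)+O(|A|^2)$. For small $A$ we may thus label these circles by their projections $a$ to the kernel. This gives a smooth family $m(a)$ with $\Pi m(a)=a$ and $\Phi(m(a))=m(a)$. Write $w_j=m(a_j)+v_j$, where $a_j=\Pi w_j$. Applying \eqref{eq:lip} to $w_j$ and $m(a_j)$ gives
\[
\|a_{j+1}-a_j\|+\|v_{j+1}-Sv_j\|\le C\big(\|a_j\|+\|v_j\|\big)\|v_j\| .
\]
If $\varepsilon$ is small, induction yields $\|a_j\|\le C\|w_0\|$ and $\tn{v_j}\le\e^{-3\beta j/4}\tn{v_0}$. Hence $a_j$ converges to some $a_\infty=a_0+O(\|w_0\|^2)$, and $\|w_j-m(a_\infty)\|\le C\e^{-3\beta j/4}\|w_0\|$.

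Rotate the flow so that $a_\infty=0$. Then $R_j=w_{j+1}-Sw_j$ is $O(\e^{-3\beta j/2}\|w_0\|^2)$ by \eqref{eq:quad}, and
\[
w_j=S^j(1-\Pi)w_0+\sum_{i<j}S^{j-1-i}(1-\Pi)R_i-\sum_{i\ge j}\Pi R_i
=S^j(1-\Pi)w_0+O\big(\e^{-\beta j}\|w_0\|^2\big).
\]
With Lemma \ref{lem:step}(a), this gives the stated rate in every $C^m$. If the initial datum is $h$ times an eigenfunction with decay rate $\beta$, the rotation changes it by only $O(h^2)$. The first term on the right then dominates, so the rate is sharp.
\end{proof}

\subsection{Willmore flow out of a curve}

\begin{proof}[Proof of Theorem \ref{thm:tubes}]
In this proof $\rho=(4t)^{1/4}=\e^\tau$, so that $t\to0$ corresponds to $\tau\to-\infty$. In each case we describe $\Sigma_t$ by a function $u(\theta,y,\tau)$. On $[j,j+2]$, after dilating by $\e^{-j}$, the Willmore flow will take the form \eqref{eq:step}, with an error of size $\eta=\eta_0=\eta^{(j)}$. Let $\Phi_j$ be the corresponding map.

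Suppose that $\eta^{(j)}\le\eta_*$ for all $j\le J$. Start from $u_{-M}=0$, iterate $u_{j+1}=\Phi_j(u_j)$, and let $M\to\infty$. By Corollary \ref{cor:contract} the iterates converge. Their limit is the only orbit $(u_j)_{j\le J}$ in the ball $\tn v\le\delta_*$, and
\begin{equation}\label{eq:ancient}
\|u_j\|\le C\sum_{i<j}2^{i-j}\eta^{(i)} .
\end{equation}
By Lemma \ref{lem:step}, this orbit defines a smooth flow. It is the only flow of the given form for which $u$ is uniformly small in $C^5$.

(i) Parametrise $c$ by arclength $\zeta\in\R$, with period $\ell$, and let $n_1,n_2$ be a parallel orthonormal frame of its normal bundle over $\R$. The map $\Xi(x,\zeta)=c(\zeta)+x_1n_1+x_2n_2$ pulls the Euclidean metric back to
\[
|\mathrm dx|^2+(1-\mathbf k(\zeta)\cdot x)^2\,\mathrm d\zeta^2,
\]
where $\mathbf k$ is bounded with all its derivatives. We look for $\Sigma_t$ in the form $\Xi(\rho(1+u)\be,\rho y)$. For $j\le0$, the dilated metric differs from the Euclidean one by $O(\e^j)$ in every $C^m$ on the region $|x|\le2\e^2$. Thus $\eta^{(j)}=C\e^j$.

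For $J$ sufficiently negative we obtain a flow, and \eqref{eq:ancient} gives $u=O(\rho)$ in every $C^m$. The map $\Xi$ is invariant under $\zeta\mapsto\zeta+\ell$ combined with a rotation of $x$. By uniqueness, $u$ is invariant under this transformation and under $\theta\mapsto\theta+2\pi$. So $\Sigma_t$ is a torus, and it is a normal graph of height $\rho u=O(t^{1/2})$ over the tube of radius $\rho$. It is embedded when $t$ is small.

(ii) Fix a smooth compactly supported $\chi$ with integral one, and put $f_\rho(\zeta)=\int f(\zeta-\rho r)\chi(r)\,\mathrm dr$. We look for $\Sigma_t$ in the form
\[
\big(f_\rho(\rho y)+\rho(1+u)\be,\ \rho y\big).
\]
Dilation does not change $\operatorname{Lip}f$. The function $f_\rho$ enters the equation only through its derivatives of positive order in $\zeta$ and $\rho$, and these are $O(\operatorname{Lip}f)$ for $1\le\rho\le\e^2$. Thus $\eta^{(j)}=C\operatorname{Lip}f$ for every $j\in\Z$, and we obtain a flow for all $t>0$.

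By uniqueness $u$ is $2\pi$-periodic in $\theta$. Each slice $\zeta=\text{const}$ of $\Sigma_t$ is therefore a closed star-shaped curve within distance $C\rho$ of $f(\zeta)$. This gives embeddedness and the distance bound. If $f$ is positively homogeneous, then $f_\rho(\rho y)=\rho f_1(y)$ and the equation for $u$ is autonomous. By uniqueness $u$ is independent of $\tau$, so $\Sigma_t=t^{1/4}\Sigma_1$.
\end{proof}

\subsection{Shedding turns}

In $\R^3$, a circle with many turns can lose some of them by slowly turning itself over.

\begin{proof}[Proof of Theorem \ref{thm:global}(i)]
Let $\eta=d/(\omega-d)$, which is small if $c_0$ is. Let $T_\alpha$ and $R_\alpha$ be the rotations through $\alpha$ about the first and third coordinate axes. For $0\le\alpha\le\pi$ and $w=(u,z)$, define
\[
\Psi_\alpha w(\theta)=R_{\eta\theta}\,T_\alpha\big((1+u(\theta))\be(\theta),\,z(\theta)\big),\qquad\theta\in\R/2(\omega-d)\pi\Z .
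\]
Then $\Psi_00$ is the $\omega$-circle and $\Psi_\pi0$ is the $(\omega-2d)$-circle. We show that the rescaled flow from $\Psi_{\alpha_0}0$ converges to $\Psi_\pi0$, for every $\alpha_0\in(0,\pi)$. Letting $\alpha_0\to0$ then proves the claim.

We work with functions $w$ such that $u$ is even and $\pi$-periodic, and $z$ is odd and $\pi$-antiperiodic. These conditions say that $\gamma=\Psi_\alpha w$ satisfies $\gamma(-\theta)=T_\pi\gamma(\theta)$ and $\gamma(\theta+\pi)=-R_{\eta\pi}\gamma(\theta)$. So they are preserved by the flow and by a change of $\alpha$. In this class the linearisation at the circle has kernel spanned by $\phi=(0,\sin\theta)$, and its other decay rates are at least $\lambda(0)=4$. Let $\Pi$ be the projection onto $\phi$, and choose an equivalent norm $\tn{\cdot}$ on $\ker\Pi$ in which $S$ has norm at most $\e^{-4}$.

For fixed $\alpha$, the flow \eqref{eq:rescaled} of the curves $\Psi_\alpha w$ is the curve version of \eqref{eq:step}. By rotation invariance the factor $R_{\eta\theta}$ drops out. So $N_1$ has $2\pi$-periodic coefficients that depend smoothly on $(\eta,\alpha)$ and vanish for $\eta=0$.

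We compute $N_1(0)$. The curve $c=\Psi_\alpha0$ lies on the unit sphere. Its geodesic curvature there is
\[
k_g=\frac{\det(c,c_\theta,c_{\theta\theta})}{|c_\theta|^3}=2\eta\sin\alpha\sin\theta+O(\eta^2).
\]
The normal fields $c$ and $c\times c_s$ are parallel, and $\kappa=-c+k_g\,c\times c_s$. Hence
\[
-G(c)-c^\perp=k_g^2\,c-\big(2(k_g)_{ss}+k_g+k_g^3\big)\,c\times c_s .
\]
So $N_1(0)=2\eta\sin\alpha\,\phi+O(\eta^2)$. Since $N_1(0)$ vanishes for $\alpha=0$ and $\alpha=\pi$, the error is in fact $O(\eta^2\sin\alpha)$. We may therefore take $\eta_0=\eta\sin\alpha$.

Suppose that at time $j$ the curve is $\Psi_{\alpha_j}v_j$, with
\begin{equation}\label{eq:induct}
0<\alpha_j<\pi,\qquad\Pi v_j=0,\qquad\tn{v_j}\le\eta\sin\alpha_j .
\end{equation}
By Lemma \ref{lem:step}, at time $j+1$ it is $\Psi_{\alpha_j}w$, where
\[
w=Sv_j+2\eta\sin\alpha_j\,\phi+O(\eta^2\sin\alpha_j),\qquad\|w\|_{C^2}\le C\eta\sin\alpha_j .
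\]
For $\eta=0$ and $w=0$, changing $\alpha$ moves the curve with velocity $\phi$. So for small $b$ the same curve is a reparametrisation of $\Psi_{\alpha_j+b}\tilde w$, where, in $C^1$,
\[
\tilde w=w-b\phi+O\big(|b|(|b|+\eta+\|w\|_{C^2})\big).
\]
By the intermediate value theorem we can choose $b\in[\eta\sin\alpha_j,3\eta\sin\alpha_j]$ so that $\Pi\tilde w=0$. Put $\alpha_{j+1}=\alpha_j+b$ and $v_{j+1}=\tilde w$. Then $\alpha_{j+1}<\pi$ and
\[
\tn{v_{j+1}}\le(\e^{-4}+C\eta)\,\eta\sin\alpha_j\le\eta\sin\alpha_{j+1}.
\]
Thus \eqref{eq:induct} holds for all $j$, and $\alpha_{j+1}\ge\alpha_j+\eta\sin\alpha_j$. It follows that $\alpha_j\to\pi$ and $v_j\to0$. Lemma \ref{lem:step}(a) gives smooth convergence.
\end{proof}

With more room, the flow reduces to a system of ordinary differential equations, and the descent continues as far as the triple circle.

\begin{proof}[Proof of Theorem \ref{thm:global}(ii)]
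Consider the curves $\Gamma(\vartheta)=(a_j\e^{ij\vartheta})_{j=J}^\omega$ in $\C^{\omega-J+1}$, with all $a_j>0$. The $\omega$-circle is a smooth limit of such curves. Put
\[
\ell^2=\sum j^2a_j^2,\qquad m=\ell^{-2}\sum j^4a_j^2 .
\]
Then $|\Gamma_\vartheta|=\ell$ and $|\kappa|^2=m/\ell^2$, so \eqref{eq:fef} becomes
\[
\dot a_j=\ell^{-4}(3mj^2-2j^4)\,a_j .
\]
The number $m$ is a weighted mean of the $j^2$, and $\frac{\mathrm d}{\mathrm dt}\ell^4$ is bounded. Hence the time $r=\int_0^t\ell^{-4}$ tends to infinity. For $J<j\le\omega$,
\[
\frac{\mathrm d}{\mathrm dr}\log\frac{a_j}{a_{j-1}}=(2j-1)\big(3m-2j^2-2(j-1)^2\big).
\]
Suppose that $\limsup m\le l^2$ for some integer $l>J$, as is true for $l=\omega$. Since $l\ge4$, we have $3l^2-2l^2-2(l-1)^2\le-2$. So $a_j/a_{j-1}\to0$ for every $j\ge l$, and therefore $\limsup m\le(l-1)^2$. By downward induction, $a_j/a_J\to0$ for all $j>J$, and $m\to J^2$. Finally $\frac{\mathrm d}{\mathrm dt}a_J^4\to4$, so $a_J/\rho\to1$.
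\end{proof}

\subsection{Knotted expanders}

\begin{proof}[Proof of Theorem \ref{thm:global}(iii)]
For small $\epsilon\ne0$ we use the coordinates
\[
\C\times\R\ni(w,\vartheta)\mapsto\big((\epsilon^{-1}+\operatorname{Re}w)\,\be(\epsilon\vartheta),\ \operatorname{Im}w\big)\in\R^3 .
\]
The Euclidean metric becomes $|\mathrm dw|^2+(1+\epsilon\operatorname{Re}w)^2\mathrm d\vartheta^2$, and the position vector becomes $\epsilon^{-1}(1+\epsilon w,0)$. With $\sigma=\epsilon b$, the equation $G+\sigma\gamma^\perp=0$ for a graph $w=w(\vartheta)$ reads
\begin{equation}\label{eq:knot}
G+b\,(1+\epsilon w,0)^\perp=0 .
\end{equation}
This equation is smooth across $\epsilon=0$. Let $\mathcal G(w,b,\epsilon)$ be the $\C$-component of its left side, multiplied by $\mathrm ds/\mathrm d\vartheta$. A normal vector of a graph is determined by its $\C$-component, so \eqref{eq:knot} is equivalent to $\mathcal G=0$. We work with $2\pi$-periodic functions satisfying $w(-\vartheta)=\overline{w(\vartheta)}$. On these, $\mathcal G$ is a smooth map from $C^{4,1/2}$ to $C^{0,1/2}$, and it preserves the symmetry.

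The map $\mathcal G(\cdot,0,0)$ is the $L^2(\mathrm d\vartheta)$ gradient of the elastic energy of one period. If $w'=\varrho\e^{i\psi}$, this energy is
\[
\int_0^{2\pi}\frac{\varrho'^2}{(1+\varrho^2)^{5/2}}+\frac{\varrho^2\psi'^2}{(1+\varrho^2)^{3/2}}\,\mathrm d\vartheta .
\]
The function $\varrho^2(1+\varrho^2)^{-3/2}$ is critical at $\varrho=\sqrt2$. So the helix $w_0=\sqrt2\,\e^{i\vartheta}$ is a critical point, even among all periodic variations of $(\varrho,\psi)$. For a variation $\dot w$, write $\dot w'=i\e^{i\vartheta}(f+ih)$ with $f,h$ real. The quadratic term of the energy is then
\begin{equation}\label{eq:hess}
3^{-5/2}\int_0^{2\pi}f'^2-2f^2+3h'^2\,\mathrm d\vartheta .
\end{equation}
Periodicity of $\dot w$ means $\int\e^{i\vartheta}(f+ih)\,\mathrm d\vartheta=0$. This constrains only the first harmonics of $f$ and $h$, and forces them to have equal $L^2$ norm. So \eqref{eq:hess} is positive definite on first harmonics. It is non-degenerate on the higher harmonics and on constant $f$, because no integer has square $2$. Its null space therefore consists of the variations $\dot w=ih\e^{i\vartheta}+c$, with $h\in\R$ and $c\in\C$ constant. Only the real constants have our symmetry.

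The operator $\partial_w\mathcal G(w_0,0,0)$ is elliptic and symmetric. Hence it maps the symmetric functions with $\int\operatorname{Re}\dot w=0$ in $C^{4,1/2}$ isomorphically onto those in $C^{0,1/2}$. The missing direction is supplied by $b$, since
\[
\int_0^{2\pi}\operatorname{Re}\partial_b\mathcal G(w_0,0,0)\,\mathrm d\vartheta=\int|(1,0)^\perp|^2\ds>0 .
\]
By the implicit function theorem, for all small $\epsilon$ there is a solution $(w_\epsilon,b_\epsilon)$ of \eqref{eq:knot}, with $w_\epsilon\to w_0$ in $C^4$. It is smooth by regularity for ordinary differential equations.

Take $\epsilon=p/q$. Then the solution $\gamma$ closes up on $\R/2q\pi\Z$. The curve $w_\epsilon$ is a simple closed plane curve close to a circle, so revolving it about the axis gives an unknotted embedded torus. On this torus $\gamma$ is a line of slope $p/q$, and hence an embedded $(p,q)$ torus knot. Finally, differentiating $\mathcal E$ under dilation gives $\int G\cdot\gamma\ds=-\mathcal E(\gamma)$. Therefore $\sigma\int|\gamma^\perp|^2\ds=\mathcal E(\gamma)>0$. So $\sigma>0$, and $\sigma^{1/4}\gamma$ is an expander.
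\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For $0\le\tau'<\tau\le2$, let $P(\tau,\tau')$ be convolution with the kernel $K$ whose Fourier transform is $\exp\big(-\int_{\tau'}^\tau\Lambda(x,\e^r\xi)\,\mathrm dr\big)$. In the curve version, use $\lambda(x)$ or $\mu(x)$ in each component.

\begin{lemma}\label{lem:duhamel}
The function $V(\tau)=P(\tau,0)v+\int_0^\tau P(\tau,\tau')F(\tau')\,\mathrm d\tau'$ satisfies
\[
\|V\|_{\mathcal X}\le C\big(\|v\|+\|F\|_{\mathcal Y}\big),
\]
and $V(\tau)\to v$ uniformly as $\tau\to0$.
\end{lemma}

\begin{proof}
Put $d=\tau-\tau'$. The functions $\widehat K(d^{-1/4}\,\cdot)$ form a bounded set in the Schwartz space. Hence $\int|\zeta|^a|\partial^iK(\zeta)|\,\mathrm d\zeta\le Cd^{(a-i)/4}$ for $a\ge0$. Since also $\int\partial^iK=0$ for $i\ge1$, we get
\begin{equation}\label{eq:kernel}
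\|\partial^iPF\|_\infty\le Cd^{-i/4}\|F\|_\infty\quad(i\ge0),\qquad
\|\partial^iPF\|_\infty\le Cd^{1/8-i/4}[F]_{C^{0,1/2}}\quad(i\ge1).
\end{equation}
The first inequality, applied to $v$ and $\partial v$, bounds $P(\tau,0)v$ in $\mathcal X$. Also $P(\tau,0)v\to v$ uniformly, because $v$ is Lipschitz.

It remains to treat $v=0$ and $\|F\|_{\mathcal Y}=1$. Then $\|V(\tau)\|_\infty\le C\tau^{1/4}$ and
\[
\|\partial V(\tau)\|_\infty\le C\int_0^\tau(\tau-\tau')^{-1/4}\tau'^{-3/4}\,\mathrm d\tau'\le C .
\]
By the first inequality in \eqref{eq:kernel}, the part of the integral over $[0,\tau/2]$ has $C^{4,1/2}$ norm at most $C\tau^{-9/8}\tau^{1/4}=C\tau^{-7/8}$. On $[\tau/2,\tau]$ we have $[F]_{C^{0,1/2}}\le C\tau^{-7/8}$, and we use the second inequality with $i=4$ and $i=5$. The fourth derivatives of this part are bounded by $C\tau^{-7/8}$. Their increments over a distance $h$ are bounded by
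\[
C\tau^{-7/8}\int_0^\infty\min\{r^{-7/8},\,hr^{-9/8}\}\,\mathrm dr=16\,C\tau^{-7/8}h^{1/2}.
\]
This is the required $C^{4,1/2}$ estimate.
\end{proof}

\end{document}
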